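\documentclass{article}
\usepackage{amsmath,amssymb,bm}
\newtheorem{dfn}{Definition}[subsection]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{con}[dfn]{Construction}
\newcommand{\qed}{\hfill\ensuremath{\Box}\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\gn}{\mathfrak{g}}
\newcommand{\gs}{\mathfrak{g}^{\bm{\sigma}}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\sff}{\mathfrak{s}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Xb}{\mathcal{X}}
\newcommand{\Cb}{\mathcal{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}

\title{Multiloop Lie algebras and the module categories of extended affine Lie algebras}
\author{Claude}
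\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naoi proved that two multiloop Lie algebras are support-isomorphic if an extended affine Lie algebra (EALA) constructed from one is isomorphic to an EALA constructed from the other. We prove that it is enough for the two EALAs to have equivalent categories of modules. In particular, isomorphic universal enveloping algebras suffice. No condition is imposed on the derivations or the cocycles used in the construction. More generally, the module category of any EALA of positive nullity determines its centreless core. We also show that two multiloop Lie algebras, with or without roots, are isomorphic whenever their module categories are equivalent.
\end{abstract}

\section{Introduction}

Commuting finite order automorphisms $\bm{\sigma}=(\sigma_1,\dots,\sigma_n)$ of a finite dimensional simple Lie algebra $\gn$ give rise to a multiloop Lie algebra $L$, graded by $Q\times\mathbb{Z}^n$ with $Q$ a root lattice. Naoi \cite{Na} showed that $L$ is support-isomorphic to a multiloop Lie torus exactly when $\gs\ne0$. In that case Neher's construction \cite{Ne} attaches to $L$ a family of EALAs $E(L,D,\tau)$, where $D$ is an algebra of derivations of $L$ and $\tau$ is a cocycle on $D$. By \cite[Theorems 5.2.8 and 5.2.10]{Na}, support-isomorphic algebras have the same family, and two families that share a member up to isomorphism of EALAs come from support-isomorphic algebras. The corresponding theorem for Lie tori is due to Allison and Faulkner \cite{AF}.

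Later work removed the Cartan subalgebra and the bilinear form from the hypothesis. The core of an EALA depends only on the underlying Lie algebra \cite{CNPY}. By Allison \cite{Al} and the conjugacy theorem of Chernousov, Gille and Pianzola \cite{CGP}, isomorphic multiloop Lie tori are isotopic. Conjugacy of Cartan subalgebras is now known for all EALAs \cite{CNPY,CNP}. All of these results start from an isomorphism of Lie algebras.

In this paper we start from an equivalence of module categories, which need not respect tensor products or underlying vector spaces. We prove that if the categories of modules over $E(L,D,\tau)$ and $E(L',D',\tau')$ are equivalent, then $L$ and $L'$ are support-isomorphic, and so the two families coincide (Theorem \ref{families}). The argument shows that any two EALAs of positive nullity with equivalent module categories have isomorphic centreless cores, whether or not these are multiloop algebras (Theorem \ref{allEALA}). It applies equally to the cores of EALAs and to toroidal Lie algebras (Theorem \ref{main}). For the multiloop Lie algebras themselves we can drop the assumption $\gs\neq0$ (Theorem \ref{anis}). This strengthens Naoi's criterion for Lie tori in the same way (Corollary \ref{torus}). We do not determine whether the module category also remembers $D$ and $\tau$.

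Recovering a Lie algebra from its enveloping algebra is an old problem. It has been solved for finite dimensional nilpotent Lie algebras in \cite{CPRW}, and for a finite dimensional class containing the semisimple ones by Tikaradze \cite{Ti}. We borrow Tikaradze's idea, which goes back to Belov-Kanel and Kontsevich \cite{BK}: reduce modulo large primes $p$, and linearize the Poisson bracket on the centre, which was computed by Kac and Radul \cite{KR}. This does not apply directly to an EALA. The algebra need not be finitely generated, $\tau$ may involve arbitrary constants, and the reduction need not be restricted. We therefore never compute the centre for the EALA itself. We show instead that central elements of non-zero weight lie in the ideal generated by the $p$-th powers of root vectors, with a bound on degrees that is uniform in $p$.

The paper is arranged as follows. Section 2 introduces the Lie algebras to be considered and their integral forms. Section 3 studies their enveloping algebras modulo $p$. Section 4 turns an equivalence of categories into an isomorphism. Section 5 applies this to Lie tori and EALAs.

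\medskip
\noindent\textbf{Assumptions and Notation.}
\begin{enumerate}
\item[(a)] The base field $k$ is algebraically closed of characteristic $0$.
\item[(b)] $\Mod E$ is the category of all modules over a Lie algebra $E$. Equivalences of categories are $k$-linear.
\item[(c)] $\Lambda=\mathbb{Z}^n$ with $n\ge1$, and $|\lambda|=\sum|l_i|$ for $\lambda=(l_1,\dots,l_n)$. In a $Q\times\Lambda$-graded algebra, \emph{weight} refers to $Q$ and \emph{degree} to $\Lambda$.
\item[(d)] Once a prime $p$ is fixed, $\bar A$ means $A/pA$. The centre of $A$ is $Z(A)$.
\item[(e)] Objects attached to a second Lie algebra $L'$ carry a prime.
\end{enumerate}

\section{Extensions of multiloop Lie algebras}

\subsection{Definitions and some results}

Until the end of section 4, $L$ is of one of the following two types.
\begin{enumerate}
\item[(M)] $L=L_{\bm m}(\gn,\bm\sigma,\mathfrak{h})=\bigoplus_{\lambda\in\Lambda}\gn^{\bar\lambda}\otimes t^\lambda$ is a multiloop Lie algebra as in \cite{Na}, with $\gs\ne0$. Here $\mathfrak h$ is a Cartan subalgebra of $\gs$. We put $\Gamma=m_1\mathbb{Z}\times\dots\times m_n\mathbb{Z}$.
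\item[(Q)] $L=\mathfrak{sl}_r(k_q)=[M_r(k_q),M_r(k_q)]$ with $r\ge2$. Here $k_q$ is the quantum torus with generators $t_i^{\pm1}$ and relations $t_it_j=q_{ij}t_jt_i$. We write $t^\lambda t^\mu=\beta(\lambda,\mu)t^\mu t^\lambda$ and put $\Gamma=\{\mu\mid\beta(\Lambda,\mu)=1\}$.
\end{enumerate}
Type (Q) is needed only for Theorem \ref{allEALA}.

In both cases $L=\bigoplus L_\alpha^\lambda$ is centreless and $Q\times\Lambda$-graded, and its non-zero weights form a finite root system $\Delta$. For $\alpha\in\Delta$ we have $\dim L_\alpha^\lambda\le1$, and a non-zero $L_\alpha^\lambda$ generates together with $L_{-\alpha}^{-\lambda}$ a copy of $\mathfrak{sl}_2$. Moreover $L_0=\sum_{\alpha\in\Delta}[L_\alpha,L_{-\alpha}]$. For type (M), see \cite[subsection 3.3 and Lemma 5.1.2]{Na}.

The centroid $R=\bigoplus_{\mu\in\Gamma}kt^\mu$ is a Laurent polynomial ring, and $L$ is a free $R$-module. Let $\partial_1,\dots,\partial_n$ be the degree derivations of $L$, and put
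\[ W=\bigoplus_i R\partial_i,\qquad \hat L=L\rtimes W . \]

\begin{lem}\label{ideals}
Every ideal of $L$ has the form $IL$ for an ideal $I$ of $R$. Hence $L$ satisfies the ascending chain condition on ideals, and its only perfect ideals are $0$ and $L$.
\end{lem}
\pf
For type (M), the associative algebra generated by $\ad L$ is an $R$-submodule of $\operatorname{End}_R(L)$. The faithfully flat extension from $R$ to $k[t_1^{\pm1},\dots,t_n^{\pm1}]$ turns $L$ into $\gn\otimes k[t_1^{\pm1},\dots,t_n^{\pm1}]$. So by Burnside's theorem this submodule is all of $\operatorname{End}_R(L)$. The subspaces of $L$ stable under $\operatorname{End}_R(L)$ are the $IL$.

For type (Q), an ideal $\mathfrak a$ is graded by weights. Its components of non-zero weight are $JE_{ij}$ for a single subspace $J\subseteq k_q$, since $\mathfrak a$ is stable under the automorphisms $\exp\ad E_{ij}$. Bracketing with $t^\mu(E_{11}-E_{22})$, and with $t^\mu1$ for $\mu\notin\Gamma$, shows that $J$ is a two-sided ideal. Conjugation by the $t^\lambda$ acts on the distinct subspaces $t^\mu R$ by distinct characters. Hence $J=Ik_q$ with $I=J\cap R$, and $Z(k_q/J)=R/I$. It follows that $IL\subseteq\mathfrak a$ and that $\mathfrak a/IL$ is central in $L/IL$. A central element of $L/IL$ is a scalar matrix with entry in $R/I$. It vanishes because $M_r(k_q)=L\oplus R1$.

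If $IL$ is perfect, then $I=I^2$, so $I$ is $0$ or $R$.
\qed

\begin{dfn}\normalfont
An \emph{admissible extension} of $L$ is a $Q$-graded Lie algebra $E$ with a weight preserving homomorphism $\pi:E\to\hat L$ such that
\begin{enumerate}
\item[(i)] $\pi(E)$ is $\Lambda$-graded and contains $L$;
\item[(ii)] $C=\ker\pi$ has weight $0$ and commutes with $\pi^{-1}(L)$.
\end{enumerate}
\end{dfn}

Examples are $L$ itself, the toroidal and full toroidal Lie algebras, and the EALAs $E(L,D,\tau)=L\oplus C\oplus D$ of \cite[Construction 5.2.3]{Na} together with their cores.

The ideal $C$ is abelian. We identify $E_\alpha$ with $L_\alpha$ for $\alpha\in\Delta$. A root string has at most five members, so $(\ad x)^5=0$ on $E$ for $x\in E_\alpha$.

We use two algebra filtrations on $U(E)$. Consider a product $sy_1\cdots y_j$, where $s\in U(C)$ and $\pi(y_i)$ is homogeneous of degree $\lambda_i$. We give it \emph{order} $j$ and \emph{length} $\sum(1+|\lambda_i|)$. The length is denoted by $\ell$. Both filtrations can be read off from any PBW basis built from such elements, and both have commutative associated graded algebras. The \emph{symbol} of an element is its leading term for the order. The same definitions apply to $U(\hat L)$, and $\pi$ does not increase length.

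\subsection{Integral forms}

We fix a homogeneous basis $\Bb$ of $\hat L$. It contains the $t^\mu\partial_i$ with $\mu\in\Gamma$. For type (M) its other members are the elements $b\otimes t^\lambda$ of $L$, where $b$ runs through a homogeneous basis of $\gn$. For type (Q) they are
\[ t^\lambda E_{ij}\ \ (i\ne j),\qquad t^\lambda(E_{ii}-E_{i+1,i+1}),\qquad t^\lambda1\ \ (\lambda\notin\Gamma). \]
Let $\Xb$ be the set of members of $\Bb$ of non-zero weight. We call them \emph{root vectors}.

\begin{lem}\label{gens}
There are a finitely generated subring $B_0\subseteq k$ and a finite set $X\subseteq\Xb$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] $B_0$ contains $1/6$ and the structure constants of $\Bb$.
\item[\textup{(b)}] For each $x\in\Xb$ there are $f\in\Xb$ and $\kappa\in B_0^\times$ such that $x,f,[x,f]$ span a copy of $\mathfrak{sl}_2$ and $[[x,f],x]=\kappa x$.
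\item[\textup{(c)}] The Lie algebra over $B_0$ generated by $X$ contains $\Xb$.
\end{enumerate}
\end{lem}
\pf
For type (M), only finitely many constants are involved in (a) and (b). Statement (c) follows from $[[t^\mu x,f],t^\nu x]=\kappa t^{\mu+\nu}x$ for $\mu,\nu\in\Gamma$. For type (Q), take $B_0=\mathbb{Z}[q_{ij},1/(6r)]$. Statement (c) follows from $[[aE_{ij},bE_{ji}],aE_{ij}]=2abaE_{ij}$ with $a=t_s^{\pm1}$.
\qed

For type (M) we enlarge $B_0$ so that the $m_i$ and the determinant of the Killing form are units, and so that the basis of $\gn_0$ consists of $B_0$-combinations of brackets of basis elements of non-zero weight.

A \emph{place} is a discrete valuation ring $O$ with $B_0\subseteq O\subseteq k$, whose maximal ideal is generated by a prime number $p$ and whose residue field is $\Fp$. Note that $p\ge5$.

For type (M), let $\hat L_O$ be the $O$-span of $\Bb$. For type (Q), we first replace each basis element $t^\lambda1$ by $p^{-a(\lambda)}t^\lambda1$, where $a(\lambda)$ is the largest integer $a\ge0$ with $\beta(\Lambda,\lambda)\subseteq1+p^aO$, and then take the $O$-span. A given basis element is left unchanged as soon as a certain non-zero element of $B_0$ is a unit in $O$.

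\begin{lem}\label{model}
$\hat L_O$ is a Lie algebra over $O$, and $\lf=\hat L_O/p\hat L_O$ has the following properties.
\begin{enumerate}
\item[\textup{(R1)}] $\lf$ is restricted, and $y^{[p]}$ has degree $p\lambda$ if $y$ has degree $\lambda$.
\item[\textup{(R2)}] For any $c$, no non-zero element of $\lf$ commutes with all $x\in\Xb$ of length greater than $c$.
\end{enumerate}
\end{lem}
\pf
For type (M), let $N$ be the reduction of the $O$-span of $\Bb\cap L$. If $y+\delta\in\lf$ kills $N$, then its component $\delta$ along $W$ kills every $t^\mu$ with $\mu\in\Gamma$. So $\delta=0$, and then $y=0$ since $N$ is centreless. Thus $\lf\subseteq\operatorname{Der}N$.

For type (Q), let $O_q$ be the $O$-span of the $t^\lambda$, and let $N$ be the associative algebra $M_r(\bar O_q)$. Testing first on constant matrices and then on scalar matrices, we see that $\hat L_O$ is the stabilizer of $M_r(O_q)$ in the span of $\Bb$ over the fraction field of $O$. Hence it is a Lie algebra, and again $\lf\subseteq\operatorname{Der}N$.

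For (R1) it suffices to check that the $p$-th powers of basis elements lie in $\lf$. For type (M), we have $\ad(b\otimes t^\lambda)^p=(\ad b)^p\otimes t^{p\lambda}$. The derivation $(\ad b)^p$ is inner because the Killing form is non-degenerate modulo $p$. For type (Q), we have $(\ad y)^p=\ad(y^p)$ for $y\in N$.

Each remaining basis element acts as $t^\mu\partial_\theta$, where $t^\mu$ is in the centroid of $N$ and $\partial_\theta$ is the degree derivation of a homomorphism $\theta:\Lambda\to\Fp$. Its $p$-th power is a multiple of $t^{p\mu}\partial_\theta$. This lies in $\lf$ if $\mu\in\Gamma$. Otherwise we are in type (Q) with $a=a(\mu)\ge1$ and $\theta(\nu)\equiv p^{-a}(1-\beta(\nu,\mu))$. Since $p$ is odd, $a(p\mu)=a+1$, and $p\mu$ yields the same $\theta$. So $t^{p\mu}\partial_\theta\in\lf$ in this case too.

For (R2), take $\mu\in p\Gamma$ for type (M) and $\mu\in p(p-1)\Lambda$ for type (Q). Then $v(t^\mu x)=t^\mu v(x)$ for all $v\in\lf$. If $v$ commutes with all long root vectors, it follows that $v(x)$ is central in $N$ for every $x\in\Xb$. By Lemma \ref{gens} (b), $v(x)=0$. Since $\Xb$ generates $N$, we get $v=0$.
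\qed

\section{Reduction modulo $p$}

\subsection{Preliminary lemmas}

Let $O$ be a place and $A$ a torsion free associative $O$-algebra. Then $Z(\bar A)$ is a Poisson algebra under
\[ \{z,w\}=-p^{-1}[\tilde z,\tilde w]\bmod p, \]
where $\tilde z,\tilde w\in A$ are lifts. For $x,w\in A$ we have
\begin{equation}\label{binom}
[x^p,w]=\sum_{j=1}^p\binom pj(\ad x)^j(w)\,x^{p-j}.
\end{equation}
In particular,
\begin{equation}\label{modp2}
[x^p,w]\equiv(\ad x)^pw \pmod{p^2A}\qquad\text{if }[x,w]\in pA.
\end{equation}
For a derivation $\delta$ of a commutative ring we have
\begin{equation}\label{leib}
\delta^p(y^p)\equiv p!\,(\delta y)^p+p\,y^{p-1}\delta^py\pmod{p^2}.
\end{equation}
Indeed, the other terms of the Leibniz expansion have coefficients divisible by $p$, and they fall into orbits of size $p$ under cyclic permutation of the factors.

The bracket formula in the next lemma is that of \cite{KR}. We include its proof.

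\begin{lem}\label{centre}
Let $\lf_O$ be a $\Lambda$-graded Lie algebra over $O$, free of finite rank in each degree, and let $\Xb$ be a set of homogeneous elements. Suppose that $\lf=\lf_O/p\lf_O$ satisfies \textup{(R1)} and \textup{(R2)}. Put $\xi(y)=y^p-y^{[p]}$. Let $\varepsilon$ be the augmentation of $U(\lf)$, let $Z=Z(U(\lf))$, and let $\mf=Z\cap\ker\varepsilon$.
\begin{enumerate}
\item[\textup{(a)}] $Z$ is the centralizer of $\Xb$ in $U(\lf)$. The map $\xi$ extends to an algebra isomorphism $S(\lf)\to Z$, and $\{\xi(x),\xi(y)\}=\xi([x,y])$.
\item[\textup{(b)}] There is a linear map $\lin:U(\lf)\to\lf$ with $\lin\xi(y)=y$ and $\mf\cap\ker\lin=\mf^2$, such that
\begin{align*}
\lin\{z,w\}&=[\lin z,\lin w] &&(z,w\in Z),\\
\lin(zu)&=\varepsilon(u)\lin z &&(z\in\mf,\ u\in U(\lf)).
\end{align*}
\item[\textup{(c)}] $\ell(\lin z)\le\ell(z)/p$ for $z\in Z$.
\end{enumerate}
\end{lem}
\pf
(a) Fix a homogeneous basis of $\lf$. Let $F\in S(\lf)$ be the symbol of an element commuting with $\Xb$. Then $\sum_v[x,v]\,\partial F/\partial v=0$ for $x\in\Xb$, where $v$ runs through the basis elements occurring in $F$. If $x$ is long enough, no basis element occurring in one of the $[x,v]$ occurs in $F$. Hence $\sum_v[x,v]\otimes\partial F/\partial v=0$ in $\lf\otimes S(\lf)$. By (R2), all $\partial F/\partial v$ vanish, so $F$ is a polynomial in the $v^p$. The first two assertions follow by induction on the order.

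Lift $x,y$ to $\lf_O$, and let $x_1,y_1$ be lifts of $x^{[p]},y^{[p]}$. By (\ref{modp2}),
\[ [x^p-x_1,\,y^p-y_1]\equiv\big((\ad x)^p-\ad x_1\big)(y^p-y_1)\pmod{p^2}. \]
The right side has order at most $p$. By (\ref{leib}), its part of order $p$ is congruent to $-p[x,y]^p$ modulo $p^2$. Thus $\{\xi(x),\xi(y)\}-\xi([x,y])$ is an element of $\mf$ of order less than $p$, and so it is zero.

(b) $U(\lf)$ is a free $Z$-module on the ordered monomials with exponents less than $p$. Let $\lin u$ be the linear term of the coefficient of $1$ in $u$, viewed in $S(\lf)$. The stated properties follow from (a).

(c) By (R1), the leading term of $\xi(v)$ for the length is $v^p$. So distinct monomials in the $\xi(v)$ have distinct leading terms. If $\xi(v)$ occurs in $z$, then $\ell(z)\ge p\,\ell(v)$.
\qed

\subsection{Properties of the $p$-th powers of root vectors}\label{AY}

Let $E$ be an admissible extension of $L$. Let $Y\subseteq E$ be a finite set containing $X$, whose elements are homogeneous for the weight and have homogeneous images in $\hat L$. Let $O$ be a place such that $\pi(Y)$ lies in the $O$-span of $\Bb$. Denote by $\ff\subseteq E$ the Lie algebra over $O$ generated by $Y$, and by $A_Y\subseteq U(E)$ the $O$-algebra generated by $Y$.

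The image $\pi(\ff)$ is a graded submodule of $\hat L_O$. It therefore has a homogeneous $O$-basis, whose members of non-zero weight we may take to be $\Xb$. Lift this basis to $\ff$, preserving weights. Let $\Cb\subseteq U(C)$ be the $O$-algebra generated by $\ff\cap C$.

Then $A_Y$ is a free left $\Cb$-module on the ordered monomials in the lifts. They span by the usual straightening, and they are independent by the PBW theorem over $k$. We need no further information about $\Cb$. This is what allows $\tau$ to be arbitrary in section 5.

For $x\in\Xb$, formula (\ref{binom}) shows that $x^p$ is central in $\bar A_Y$. Hence $\nabla_x=-p^{-1}\ad(x^p)$ is a derivation of $A_Y$. On $Z(\bar A_Y)$ it induces $\{x^p,\cdot\,\}$.

\begin{lem}\label{weight}
Suppose that $w\in\bar A_Y$ has non-zero weight and commutes with $X$. Then every ordered monomial occurring in $w$ contains some $x\in\Xb$ with exponent at least $p$. Consequently:
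\begin{enumerate}
\item[\textup{(a)}] $w=\sum_ix_i^pa_i$ with $a_i\in\bar A_Y$, $x_i\in\Xb$ and $\ell(x_i)\le\ell(w)/p$;
\item[\textup{(b)}] $w=0$ if $w$ has order less than $p$.
\end{enumerate}
\end{lem}
\pf
The monomials in question span, over $\bar\Cb$, the ideal generated by the central elements $x^p$. The quotient by this ideal is filtered by order. Its associated graded algebra is the polynomial ring over $\bar\Cb$ on the basis of $\pi(\ff)$, modulo the $x^p$.

Suppose that the image of $w$ is not zero, and let $F$ be its symbol. Since $F$ has non-zero weight, some $x\in\Xb$ occurs in it. Its exponents are less than $p$, so $\partial F/\partial x\ne0$.

By Lemma \ref{gens} (c), $w$ commutes with all of $\Xb$, and $\Xb$ commutes with $\Cb$. As in the proof of Lemma \ref{centre}, for every sufficiently long $y\in\Xb$ we get
\[ \sum_v[y,v]\otimes\frac{\partial F}{\partial v}=0, \]
where the brackets are taken in $\pi(\ff)/p\pi(\ff)$. The element $x$ is the only basis element of its weight and degree, so $[y,x]\otimes\partial F/\partial x=0$. By (R2) we can choose $y$ so that $[y,x]$ is non-zero in $\lf$, hence non-zero in $\pi(\ff)/p\pi(\ff)$. This is a contradiction.
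\qed

\begin{lem}\label{relations}
Let $P$ be a Lie polynomial over $O$ in the elements of $\Xb$, homogeneous of non-zero weight, that vanishes in $L$. Replace each $x$ by $x^p$ and the bracket by the Poisson bracket. Then the resulting element of $Z(\bar A_Y)$ is zero.
\end{lem}
\pf
Say that $w\in Z(\bar A_Y)$ \emph{represents} $y\in\pi(\ff)$ if $w$ has a lift $\tilde y^p+w_1$, where $\tilde y\in\ff$ maps to $y$ and $w_1$ has order less than $p$. This is compatible with $O$-linear combinations, because the residue field is $\Fp$.

Suppose that $w$ represents $y$, and let $x\in\Xb$. By (\ref{modp2}), $\{x^p,w\}$ is the class of $-p^{-1}(\ad x)^p(\tilde y^p+w_1)$. Now $\ad x$ preserves the order filtration, and $(\ad x)^py=0$. So (\ref{leib}) shows that $\{x^p,w\}$ represents $[x,y]$.

Since $P$ is a combination of right-normed brackets, the element in the statement represents $0$. Thus it has order less than $p$, and Lemma \ref{weight} (b) applies.
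\qed

In particular, with the notation of Lemma \ref{gens} (b),
\begin{equation}\label{sl2}
\{\{x^p,f^p\},x^p\}=\kappa x^p .
\end{equation}

\begin{lem}\label{normal}
Let $x\in\Xb$, and let $z\in\bar A_Y$ commute with $X$ and satisfy $\ell(z)\le cp$. Then
\[ \nabla_xz=\sum_i\big(x_i^p\,a_i+\{x^p,x_i^p\}\,b_i\big) \]
with $a_i,b_i\in\bar A_Y$, $x_i\in\Xb$ and $\ell(x_i)\le c+\ell(x)$.
\end{lem}
\pf
The weight components of $z$ also commute with $X$, so we may assume that $z$ is homogeneous for the weight. If its weight is not zero, apply $\nabla_x$ to the expression in Lemma \ref{weight} (a).

Suppose that $z$ has weight $0$. Then $\nabla_xz$ has non-zero weight and length at most $cp+p\,\ell(x)$. By (\ref{binom}), $\nabla_x$ preserves the subalgebra generated by $X$, so $\nabla_xz$ commutes with $X$. Now apply Lemma \ref{weight} (a) to $\nabla_xz$.
\qed

\section{Morita equivalence of extensions}

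\subsection{Some homomorphisms}\label{morita}

Let $E$ and $E'$ be admissible extensions of $L$ and $L'$, and suppose that $\Mod E$ and $\Mod E'$ are equivalent. Put $U=U(E)$ and $U'=U(E')$. By Morita theory there is a $k$-algebra $T$ with idempotents $e$ and $e'=1-e$ such that $eTe=U$, $e'Te'=U'$ and
\[ e'=\sum_{i=1}^Nv_iu_i,\qquad e=\sum_{i=1}^Nu_i'v_i' \]
for some $u_i,u_i'\in eTe'$ and $v_i,v_i'\in e'Te$. For $a\in U$ and $a'\in U'$ put
\[ a^\flat=\sum_iv_iau_i,\qquad a'^\sharp=\sum_iu_i'a'v_i',\qquad \psi(a)=(v_i'au_j')_{i,j}\in M_N(U'). \]
The map $\psi$ is multiplicative. It is injective because $a=\sum u_i'\psi(a)_{ij}v_j'$. We also have $a^\flat=\sum(v_lu_i')\psi(a)_{ij}(v_j'u_l)$. Hence, for each finite subset of $U$, there is a constant $c$ such that
\begin{equation}\label{growth}
\ell(a^\flat)\le cj\quad\text{whenever $a$ is a product of $j\ge1$ elements of that subset.}
\end{equation}
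The same holds for $\sharp$.

\begin{lem}\label{transfer}
Let $G\subseteq U\cup U'$ be finite and let $O$ be a place. Let $T_G$ be the $O$-algebra generated by $G$, $e$, $e'$ and the $u_i,v_i,u_i',v_i'$. Put $A=eT_Ge$ and $A'=e'T_Ge'$.
\begin{enumerate}
\item[\textup{(a)}] $A$ and $A'$ are generated over $O$ by finite sets that do not depend on $O$.
\item[\textup{(b)}] $\flat$ and $\sharp$ induce mutually inverse isomorphisms between the Poisson algebras $Z(\bar A)$ and $Z(\bar A')$. For $z\in Z(\bar A)$ we have $vz=z^\flat v$ for $v\in e'\bar T_Ge$, and $(za)^\flat=z^\flat a^\flat$ for $a\in\bar A$.
\end{enumerate}
\end{lem}
\pf
(a) In a product of generators lying in $A$, insert $\sum v_iu_i$ wherever the product passes through $e'$. This writes it in terms of those elements $g$, $gv_i$, $u_ig$, $u_igv_j$ that lie in $U$, where $g$ is a generator. The argument for $A'$ is the same.

(b) Since $u_iv\in\bar A$, we have $z^\flat v=\sum v_iu_ivz=vz$. Similarly $uz^\flat=zu$ for $u\in e\bar T_Ge'$. Thus $z+z^\flat$ is central in $\bar T_G$. So multiplication by $e$ and by $e'$ identifies $Z(\bar T_G)$ with $Z(\bar A)$ and with $Z(\bar A')$. These identifications preserve the bracket, because lifts can be chosen in $A\oplus A'$.
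\qed

We use the embedding theorem of Cassels \cite{Ca}: \emph{given a finitely generated field $K$ of characteristic $0$ and finitely many non-zero elements of $K$, there are infinitely many primes $p$ for which some embedding $K\to\mathbb{Q}_p$ takes these elements to units.}

\begin{con}\label{con}\normalfont
Let $A_1,A_1'$ be the algebras of Lemma \ref{transfer} for $G=X\cup X'$. Choose sets $Y\subseteq E$ and $Y'\subseteq E'$ as in subsection \ref{AY}, such that the generators of $A_1$ and $A_1'$ are polynomials in $Y$ and $Y'$. Let $A_2,A_2'$ be the algebras for $G=Y\cup Y'$.

Choose a finitely generated subring $B\subseteq k$ containing $B_0$, $B_0'$ and the coefficients of those polynomials. We also require $B$ to contain the coordinates, in the PBW bases given by $\Bb$ and $\Bb'$, of the images under $\pi$ and $\pi'$ of the generators of $A_2$ and $A_2'$. For every place $O\supseteq B$ we then have
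\[ A_1\subseteq A_Y\subseteq A_2,\qquad \pi(A_2)\subseteq U(\hat L_O), \]
and likewise with primes.

By Cassels' theorem there are places $O_1,O_2,\dots$ containing $B$, with residue characteristics tending to infinity, such that each non-zero element of $B$ is a unit in all but finitely many of them. Fix a non-principal ultrafilter on this sequence. The words \emph{almost all} will refer to it. The ring $B$ embeds in the ultraproduct of the residue fields. Let $\Omega$ be an algebraically closed field containing this ultraproduct and $k$, compatibly on $B$. A subscript $\Omega$ denotes extension of scalars from $k$.
\end{con}

Any fixed finite part of $\Bb'$ is part of the basis of $\hat L'_O$ for almost all $O$. Hence a family of elements of $\lf'=\hat L'_O/p\hat L'_O$, whose length is bounded independently of $O$, defines an element of $\hat L'_\Omega$. We call it the \emph{limit} of the family. Limits respect brackets.

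\begin{lem}\label{Phi}
There are elements $\Phi(x)\in\hat L'_\Omega$ for $x\in\Xb$ with the following properties.
\begin{enumerate}
\item[\textup{(a)}] They satisfy every Lie relation of non-zero weight that holds among the $x$ in $L_\Omega$.
\item[\textup{(b)}] The subalgebra $\sff$ that they generate is normalized by $L'_\Omega$.
\item[\textup{(c)}] $\sff\ne0$.
\end{enumerate}
\end{lem}
\pf
If the generators of $A_1$ and $A_2$ have order at most $j$, then they are killed by $(\ad x)^{4j+1}$ for every $x\in\Xb$. So by (\ref{binom}), for almost all $O$, all the $x^p$ are central in both $\bar A_1$ and $\bar A_2$. The same holds with primes. Define
\[ \rho:\bar A_2\to U(\lf'),\qquad \rho(a)=\pi'(a^\flat). \]
If $z$ is central, then $\rho(z)$ commutes with $\Xb'$, and so it is central by Lemma \ref{centre} (a). By Lemma \ref{transfer}, $\rho$ restricts to a Poisson homomorphism $Z(\bar A_2)\to Z(U(\lf'))$, and $\rho(za)=\rho(z)\rho(a)$ for central $z$.

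Poisson brackets in $Z(U(\lf'))$ lie in $\mf$, so $\rho(x^p)\in\mf$ by (\ref{sl2}). Put
\[ \Phi_O(x)=\lin\rho(x^p)\in\lf'. \]
By (\ref{growth}) and Lemma \ref{centre} (c), the length of $\Phi_O(x)$ is bounded independently of $O$. Let $\Phi(x)$ be the limit.

(a) These relations are spanned by relations with coefficients in $B$. Apply the Lie homomorphism $\lin\circ\rho$ to Lemma \ref{relations}, and pass to the limit.

(b) Let $x\in\Xb$ and $y\in X'$, and put $z=(y^p)^\sharp$. This element lies in $A_1$, and it is central in $\bar A_1$ and in $\bar A_2$. In particular, it commutes with $X$ in $\bar A_Y$. By (\ref{growth}), $\ell(z)\le cp$ with $c$ independent of $O$. Since $y^{[p]}=0$, we have $\rho(z)=\xi(y)$.

Map the identity of Lemma \ref{normal} to $\bar A_2$ and apply $\lin\circ\rho$. Lemma \ref{centre} (b) gives
\[ [\Phi_O(x),y]=\sum_i\Big(\varepsilon(\rho(a_i))\,\Phi_O(x_i)+\varepsilon(\rho(b_i))\,[\Phi_O(x),\Phi_O(x_i)]\Big). \]
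The $x_i$ belong to a finite set that does not depend on $O$. In the limit we obtain $[\Phi(x),y]\in\sff$. So $X'$ normalizes $\sff$, and $X'$ generates $L'_\Omega$.

(c) Suppose that $\sff=0$, and take $x,f$ as in Lemma \ref{gens} (b). For almost all $O$, both $\rho(x^p)$ and $\rho(f^p)$ lie in $\mf^2$. We have $\{\mf^i,\mf^j\}\subseteq\mf^{i+j-1}$. So by (\ref{sl2}), $\rho(x^p)\in\mf^j$ implies $\rho(x^p)\in\mf^{2j}$. Hence $\rho(x^p)=0$.

The entries of $\psi(x)^p=\psi(x^p)$ are congruent to $(x^p)^\flat v_i'u_j'$ modulo $pA_2'$. Therefore the matrix $\pi'\psi(x)$ is nilpotent over $U(\lf')$. The enveloping algebra of any Lie algebra over a field embeds in a skew field \cite{Co}. So the $N$-th power of this matrix vanishes over $U(\lf')$. This holds for almost all $O$, and hence $\pi'\psi(x^N)=0$ in characteristic $0$.

Let $J$ be the kernel of $\pi'\psi$ on the copy of $U(\mathfrak{sl}_2)$ generated by $x$ and $f$. It contains $x^N$, so it has finite codimension. Then $J^2$ has finite codimension too, and $U(\mathfrak{sl}_2)/J^2$ is semisimple by Weyl's theorem. Thus $J=J^2$. The kernel of $\pi'$ on $U'$ is $U'C'$, so
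\[ \psi(J)\subseteq\bigcap_jM_N\big((U'C')^j\big)=\bigcap_jM_N(U'C'^j)=0 . \]
This is impossible, because $\psi$ is injective and $x^N\ne0$.
\qed

\subsection{Morita equivalence of admissible extensions}

\begin{thm}\label{main}
Let $L$ and $L'$ each be of type \textup{(M)} or \textup{(Q)}, and let $E$ and $E'$ be admissible extensions of them. If $\Mod E$ and $\Mod E'$ are equivalent, then $L\cong L'$.
\end{thm}
\pf
Let $\tilde L$ be the Lie algebra over $\Omega$ with generating set $\Xb$, subject to all relations of non-zero weight that hold in $L_\Omega$. The kernel of $\tilde L\to L_\Omega$ has weight $0$, so it is central. Also $(\ad x)^5=0$ on $\tilde L$ for $x\in\Xb$, and $\tilde L$ is perfect by Lemma \ref{gens} (b). By Lemma \ref{Phi} (a), $\sff$ is a quotient of $\tilde L$.

We claim that $\sff\subseteq L'_\Omega$. By Lemma \ref{Phi} (b), $\ad\Phi(x)$ maps $L'_\Omega$ into $\sff$. So its sixth power kills $L'_\Omega$. Let $\delta$ be the component of $\Phi(x)$ in $W'_\Omega$. As operators on $L'_\Omega$ we have
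\[ [\ad\Phi(x),r]=\delta(r)\qquad(r\in R'_\Omega). \]
Hence $\delta$ is a nilpotent derivation of the domain $R'_\Omega$, and so it vanishes on $R'_\Omega$. The elements of $W'_\Omega$ that vanish on $R'_\Omega$ form an abelian subalgebra. Since $\sff$ is perfect, its projection to $W'_\Omega$ is zero. This proves the claim.

Thus $\sff$ is a non-zero perfect ideal of $L'_\Omega$. By Lemma \ref{ideals}, applied over $\Omega$, we have $\sff=L'_\Omega$. This algebra is centreless, so we obtain a surjection $L_\Omega\to L'_\Omega$.

Construction \ref{con} is symmetric, so there is also a surjection $L'_\Omega\to L_\Omega$. Their composite is injective, by the ascending chain condition in Lemma \ref{ideals}. Hence $L_\Omega\cong L'_\Omega$.

Both Lie algebras are finitely generated. So this isomorphism and its inverse are defined over a finitely generated $k$-subalgebra of $\Omega$. Specializing along a homomorphism from that subalgebra to $k$ gives $L\cong L'$.
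\qed

\section{Module categories of multiloop Lie algebras, Lie tori and EALAs}

\subsection{Multiloop Lie algebras and Lie tori}

In this subsection $\gs$ is allowed to be zero.

\begin{thm}\label{anis}
Two multiloop Lie algebras $L$ and $L'$ are isomorphic if and only if $\Mod L$ and $\Mod L'$ are equivalent.
\end{thm}
\pf
Suppose that the categories are equivalent. Let $\Bb$ now be the basis $\{b\otimes t^\lambda\}$ of $L$. Write each $b$ as a combination of brackets $[b',b'']$ of basis elements of $\gn$. When $|\lambda|$ is large, $b'$ can be given a degree $\nu$ from a fixed finite set with $|\lambda-\nu|<|\lambda|$.

So there are a finite set $X\subseteq\Bb$ and a finitely generated ring $B_0$ such that each $y\in\Bb\setminus X$ is a $B_0$-combination of brackets $[x,y']$ with $x\in X$, $y'\in\Bb$ and $\ell(y')<\ell(y)$. By induction, every $y\in\Bb$ is a $B_0$-combination of products of at most $\ell(y)$ elements of $X$. We let $B_0$ contain the structure constants of $\gn$, the coefficients just used, and the inverse of the determinant of the Killing form. For a place $O$, let $L_O$ be the $O$-span of $\Bb$. Its reduction $\lf$ is perfect. As in Lemma \ref{model}, it satisfies (R1) and (R2), now with $\Xb=\Bb$.

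Use the notation of subsection \ref{morita} with $U=U(L)$ and $U'=U(L')$. If $B$ is large enough, then $A_1=U(L_O)$ and $A_1'=U(L'_O)$ for all places $O\supseteq B$. By Lemmas \ref{centre} and \ref{transfer}, $\flat$ is a Poisson isomorphism $S(\lf)\to S(\lf')$ with inverse $\sharp$. It preserves $\mf$, which is the ideal generated by all Poisson brackets. So
\[ y\mapsto\lin\big(\xi(y)^\flat\big)\qquad\text{and}\qquad y'\mapsto\lin\big(\xi(y')^\sharp\big) \]
are mutually inverse isomorphisms between $\lf$ and $\lf'$.

For fixed $y\in\Bb$, both $y^p$ and $y^{[p]}$ are combinations of products of at most $p\,\ell(y)$ elements of $X$. By (\ref{growth}) and Lemma \ref{centre} (c), the image of $y$ has length bounded independently of $O$. The same holds for the inverse. Passing to the limit gives $L_\Omega\cong L'_\Omega$, and we specialize to $k$ as before. The converse is clear.
\qed

\begin{cor}\label{torus}
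Let $L=L_{\bm m}(\gn,\bm\sigma,\mathfrak h)$. Then $\Mod L$ is equivalent to the module category of some multiloop Lie torus if and only if $\gs\ne0$.
\end{cor}
\pf
If $\gs\neq0$, then $L$ is support-isomorphic to a multiloop Lie torus by \cite[Theorem 5.1.4]{Na}.

Conversely, by Theorem \ref{anis}, $L$ is isomorphic to a Lie torus, and so it contains a non-zero element $y$ with $\ad y$ nilpotent. Let $x\otimes t^\lambda$ be the leading component of $y$ for the lexicographic order on $\Lambda$. Then $x$ is nilpotent in $\gn$, so $[h,x]=2x$ for some $h\in\gn$ by the Jacobson--Morozov theorem. The component of $h$ in $\gs$ satisfies the same equation, and hence is not zero.
\qed

\subsection{Extended affine Lie algebras}

Every EALA of positive nullity is isomorphic to some $E(L,D,\tau)$, where $L$ is its centreless core and is of type (M) or (Q). This follows from Neher's structure theorem \cite{Ne}, the realization theorem of \cite{ABFP}, and the classification of the Lie tori that are not finitely generated over their centroids; see \cite[section 2]{CNP}. Since $E(L,D,\tau)$ is an admissible extension of $L$, Theorem \ref{main} gives the following.

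\begin{thm}\label{allEALA}
If two EALAs of positive nullity have equivalent module categories, then their centreless cores are isomorphic. In particular, this holds if their universal enveloping algebras are isomorphic as associative $k$-algebras.
\end{thm}

To pass from isomorphism to support-isomorphism we use the following known fact: \emph{two centreless Lie tori over $k$ that are finitely generated over their centroids are isotopic if they are isomorphic as Lie algebras.} It is proved in \cite{Al} under a conjugacy assumption, which is established in \cite{CGP}.

As in \cite{Na}, $\mathcal P(L)$ denotes the set of pairs $(D,\tau)$ allowed in the construction of $E(L,D,\tau)$.

\begin{thm}\label{families}
Let $L$ and $L'$ be multiloop Lie algebras with $\gs\ne0$ and $\gn'^{\bm\sigma'}\ne0$. The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $L$ and $L'$ are support-isomorphic.
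\item[\textup{(b)}] There is a bijection $\mathcal P(L)\to\mathcal P(L')$ under which corresponding EALAs are isomorphic as EALAs.
\item[\textup{(c)}] $\Mod E(L,D,\tau)$ and $\Mod E(L',D',\tau')$ are equivalent for some $(D,\tau)\in\mathcal P(L)$ and some $(D',\tau')\in\mathcal P(L')$.
\item[\textup{(d)}] $\Mod L$ and $\Mod L'$ are equivalent.
\end{enumerate}
\end{thm}
\pf
Isomorphic multiloop Lie algebras have the same nullity, which is the Krull dimension of the centroid. So (a) implies (b) by \cite[Theorem 5.2.8]{Na}. Clearly (b) implies (c), and (a) implies (d).

Assume (c) or (d). Then $L\cong L'$ by Theorem \ref{main}. By \cite[Theorem 5.1.4]{Na}, $L$ and $L'$ are support-isomorphic to multiloop Lie tori. These are isomorphic, hence isotopic. Isotopic Lie tori are support-isomorphic, as shown in the proof of \cite[Lemma 5.2.9]{Na}. This gives (a).
\qed

Let $E_L=E(L,\bigoplus_ik\partial_i,0)$ be the EALA obtained by using just the degree derivations.

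\begin{cor}\label{minimal}
For $L$ and $L'$ as in Theorem \ref{families}, $\Mod E_L$ and $\Mod E_{L'}$ are equivalent if and only if $E_L$ and $E_{L'}$ are isomorphic as EALAs.
\end{cor}
\pf
If the categories are equivalent, then $E_L$ is isomorphic as an EALA to some $E(L',D',\tau')$. Now $E_L$ is the sum of its core and its Cartan subalgebra, and the core has codimension $n$. The same must hold for $E(L',D',\tau')$. So $D'$ is concentrated in degree $0$ and has dimension $n$, and then $\tau'=0$.
\qed

\begin{rem}\normalfont
(a) Finite dimensional modules do not suffice. The core acts trivially on every finite dimensional $E_L$-module, so the category of these modules depends only on $n$.

(b) The equivalence must be $k$-linear. Let $\zeta$ be a primitive fifth root of unity. Consider the multiloop Lie algebras based on $\mathfrak{sl}_{10}$ given by pairs of inner automorphisms whose lifts to $1\otimes\mathrm{GL}_5\subseteq\mathrm{GL}_{10}$ have commutator $\zeta$, respectively $\zeta^2$. They can be chosen to differ by an automorphism of $k$, and then their module categories are equivalent as abstract categories. They are not support-isomorphic, because the operations in \cite[Theorem 4.2.5 (b)]{Na} change the commutator at most by inversion.

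(c) We have not proved Corollary \ref{minimal} for general pairs $(D,\tau)$. Our method sees the root vectors through their central $p$-th powers. For $d\in D$, the derivation $(\ad d)^p$ need not be induced by any element of the reduced Lie algebra, so $d$ need not contribute to the centre.
\end{rem}

\end{document}
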